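\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Sharp Poisson Approximation for Records]{Sharp Poisson Approximation for Records in the Infinite Occupancy Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Balls fall independently into infinitely many boxes with probabilities $(p_j)$, and an {\it $r$-record} occurs whenever the content of a box reaches $r$. We find a necessary and sufficient condition for the late $r$-records to be asymptotically Poisson after a deterministic time change. The same condition gives joint convergence of the types $1,\dots,r$, without regular variation. We also determine when the time change can be linear, and answer by a counterexample a question of Derbazi, Gnedin and Marynych. For arbitrary $(p_j)$ and any window of logarithmic length $\delta$, the total variation error of the Poisson process approximation is at most $\sqrt r\,\delta$ for type $r$, and at most $r\sqrt\delta$ for the first $r$ types together. Both orders are optimal for $r\geq2$. Counterparts are proved in discrete time.
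\end{abstract}

\maketitle

\section{Introduction}

Karlin's occupancy scheme~\cite{Karlin} allocates balls independently to boxes $1,2,\dots$ according to a fixed distribution $(p_j)$ with infinite support. Most of its theory concerns the number of occupied boxes and the number of boxes holding exactly $r$ balls; see~\cite{GBarbour,GHP,Hwang}. Our subject is the sequence of times at which some box gets its $r$th ball. These are called {\it $r$-records}, or records of {\it type} $r$. For $r=1$ they are the times when new species are discovered.

The local structure of records was studied by Derbazi, Gnedin and Marynych~\cite{DGM}. Let $\Phi_r(t)$ be the mean number of boxes with $r$ balls at time $t$. Their main theorem says that the $r$-records following a large time $t_0$, rescaled linearly, converge to a Poisson process, provided that $\Phi_r(t)\to\infty$ and
\begin{equation}\label{wish}
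\Phi_{r+1}(t)/\Phi_r^2(t)\to0,\qquad t\to\infty,
\end{equation}
or a related regularity condition holds. They derived \eqref{wish} from $\Phi_r(t)/\log t\to\infty$ and left open whether it follows from $\Phi_r(t)\to\infty$ alone. They proved joint convergence of several types under regular variation.

For finitely many equiprobable boxes, Poisson limits of $r$th arrivals are due to Ilienko~\cite{Ilienko,Ilienko2}; see also~\cite{GJM}. For power laws, Garza and Wang~\cite{GW} recently found a point process limit when $r$ grows at a critical polynomial rate. For general $(p_j)$ we know of no results beyond~\cite{DGM}.

We first settle when a Poisson limit exists. Some deterministic time change produces one if and only if $\Phi_r(c/p_j)\to\infty$ as $j\to\infty$ for every $c>0$. This is strictly weaker than $\Phi_r(t)\to\infty$, and it already implies that the types $1,\dots,r$ converge jointly, in total variation, to independent Poisson processes (Theorem~\ref{T1}). A linear time change works if and only if \eqref{wish} holds (Theorem~\ref{T2}). Condition \eqref{wish} can fail when $\Phi_r(t)$ exceeds any prescribed multiple of $\log t$, so the open question has a negative answer and the growth condition of~\cite{DGM} is sharp.

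We then ask on how long a window the approximation persists. With no assumption on $(p_j)$, the total variation errors on $(t_0,t_1]$ are at most
$$
\sqrt r\,\log(t_1/t_0)\quad\text{for type $r$},\qquad r\sqrt{\log(t_1/t_0)}\quad\text{for types $1,\dots,r$}
$$
(Theorem~\ref{T3}). Thus every window of length $o(t_0)$ is admissible, however many records it contains, and $r$ may grow with $t_0$. For $r\geq2$ the first bound is attained up to an absolute constant, along a sequence of times, by {\it every} $(p_j)$ with $\Phi_r(t)\to\infty$. The second is attained by our counterexample (Theorem~\ref{T4}).

The upper bounds are obtained by computing relative entropy in reversed time. Poisson approximation by compensators and by entropy are established methods; see~\cite{Brown,KHJ}. Reversing time helps because the conditional rate of records then does not involve $(p_j)$, a fact used in~\cite{DGM} to compute the mean intensity.

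Sections~\ref{setup}--\ref{optimal} deal with balls thrown at the epochs of a Poisson process. In Section~\ref{depoisson} we transfer the limit theorems to discrete time, and in Section~\ref{discrete} we prove distribution-free bounds for that model directly.

\section{Poissonised setup}\label{setup}

Throughout, $p_j>0$ for all $j\geq1$ and $\sum_jp_j=1$. The arrivals to the boxes form independent Poisson processes $P_j$ with rates $p_j$. Let $\beta_{jr}$ be the $r$th point of $P_j$, and put
$$
B_r(W):=|\{j:\beta_{jr}\in W\}|,\qquad K_r(t):=|\{j:P_j(t)=r\}|.
$$
With $\varphi_r(x):=e^{-x}x^r/r!$ and $L_r(t):=\sum_jp_j^re^{-tp_j}$ we have
$$
\Phi_r(t):=\E[K_r(t)]=\sum_j\varphi_r(tp_j)=\frac{t^r}{r!}L_r(t),\qquad r\geq1.
$$
The function $L_r$ is decreasing and convex, and $L_r'=-L_{r+1}$. Binomial thinning and Stirling's formula give, for $1\leq s\leq r$,
\begin{equation}\label{basic}
\Phi_s(t/2)\geq2^{-r}\Phi_r(t),\qquad \varphi_r(x)\leq\min\{e^{-1},(2\pi r)^{-1/2}\}.
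\end{equation}

The sequence $(p_j\beta_{jr})_{r\geq1}$ is distributed as the points $(\Gamma_r)_{r\geq1}$ of a unit Poisson process. Recall that for $s<r$ the difference $\Gamma_r-\Gamma_s$ is independent of $\Gamma_s$, and the ratio $\Gamma_s/\Gamma_r$ is independent of $\Gamma_r$. The density of $\beta_{jr}$ is $r\varphi_r(tp_j)/t$, so $B_r$ has intensity
$$
\lambda_r(t):=\frac{r\Phi_r(t)}t=\sum_jp_j\varphi_{r-1}(tp_j).
$$
Note that $\lambda_r\leq1$ and $\lambda_r(t)\to0$ as $t\to\infty$. The function $\Lambda_r(t):=\int_0^t\lambda_r(u)\dd u$ is an increasing bijection of $[0,\infty)$. We write $\Pi_1,\Pi_2,\dots$ for independent Poisson processes with intensities $\lambda_1,\lambda_2,\dots$.

Convergence in distribution of counting processes to Poisson processes is equivalent to convergence of the finite-dimensional distributions; see Section~11.1 in~\cite{Daley}.

\section{Poisson limits on the natural time scale}

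We measure time after the cutoff $t_0$ by the expected number of records of the given type. That is, we set
$$
W_r(\theta):=\big(t_0,\ \Lambda_r^{-1}(\Lambda_r(t_0)+\theta)\big],\qquad \widehat B_r(\theta):=B_r(W_r(\theta)),\quad\theta\geq0.
$$
The next lemma shows that if each box is negligible for each type, then no box is likely to contribute two records. The windows may be long, and they may differ between the types.

\begin{lemma}\label{pairs}
Fix $\theta>0$ and $s<r$, and write $W_s=W_s(\theta)$, $W_r=W_r(\theta)$. If $\max_j\PP[\beta_{jr}\in W_r]\to0$ as $t_0\to\infty$, then
$$
\sum_j\PP[\beta_{js}\in W_s,\ \beta_{jr}\in W_r]\to0.
$$
\end{lemma}

\begin{proof}
Let $G=\Gamma_r-\Gamma_s$, $U=\Gamma_s/\Gamma_r$ and $M>1$. If $G\leq M$ and $U\leq1-1/M$, then $\Gamma_r=G/(1-U)\leq M^2$. The density of $G$ is at most $1$. So the two independence properties give, for Borel sets $A,A'$,
\begin{align*}
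\PP[\Gamma_s\in A,\Gamma_r\in A']\leq{}&\PP[\Gamma_s\in A]\,\big(\PP[G>M]+{\rm Leb}(A'\cap[0,M^2])\big)\\
&+\PP[\Gamma_r\in A']\,\PP[U>1-1/M].
\end{align*}
Take $A=p_jW_s$ and $A'=p_jW_r$. Lebesgue measure on $[0,M^2]$ is absolutely continuous with respect to the law of $\Gamma_r$, so ${\rm Leb}(A'\cap[0,M^2])\to0$ uniformly in $j$. The upper limit of the sum over $j$ is therefore at most $\theta\,\PP[G>M]+\theta\,\PP[U>1-1/M]$. Now let $M\to\infty$.
\end{proof}

\begin{theorem}\label{T1}
For $r\geq1$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Phi_r(c/p_j)\to\infty$ as $j\to\infty$, for every $c>0$.
\item[(ii)] For some function $t_1=t_1(t_0)\geq t_0$, the variable $B_r((t_0,t_1])$ converges in distribution to ${\rm Poiss}(1)$ as $t_0\to\infty$.
\item[(iii)] As $t_0\to\infty$, the processes $\widehat B_1,\dots,\widehat B_r$ converge jointly to independent unit Poisson processes, in total variation on every interval $[0,\theta]$.
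\end{enumerate}
In particular, {\rm(iii)} holds whenever $\Phi_r(t)\to\infty$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii). By \eqref{basic}, condition (i) holds for every $s\leq r$. Since $\Phi_s(t)/t^s$ decreases, $\Phi_s(x/p_j)\to\infty$ uniformly in $x\in[a,b]$, for any $0<a<b$. Fix $\theta$ and put $q_{js}=\PP[\beta_{js}\in W_s(\theta)]$. The density of $\beta_{js}$ is at most $s/t=\lambda_s(t)/\Phi_s(t)$, whence
$$
q_{js}\leq\PP[\Gamma_s\notin[a,b]]+\frac{\theta}{\inf_{x\in[a,b]}\Phi_s(x/p_j)}.
$$
Thus $q_{js}\to0$ as $j\to\infty$, uniformly in $t_0$. For each fixed $j$ we also have $q_{js}\to0$ as $t_0\to\infty$. Hence $\max_jq_{js}\to0$.

We finish by the classical argument for sparse superpositions~\cite{Grigelionis}. Let $\zeta_j$ be the point process of those pairs $(s,\beta_{js})$, $s\leq r$, for which $\beta_{js}\in W_s(\theta)$. Its number of points $|\zeta_j|$ has mean $q_j=\sum_sq_{js}$. Let $b_j=\E[|\zeta_j|(|\zeta_j|-1)]$. Then $\PP[|\zeta_j|\geq2]\leq b_j$. The law of $\zeta_j$, restricted to one-point configurations, differs from the mean measure by a measure of mass $\E[|\zeta_j|;|\zeta_j|\geq2]\leq b_j$. For the Poisson process with the same mean measure both statements hold with $q_j^2$ in place of $b_j$. So the two laws are at distance at most $2(b_j+q_j^2)$. By independence, the distance in (iii) is at most $2\sum_j(b_j+q_j^2)$. Here $\sum_jb_j\to0$ by Lemma~\ref{pairs}, and $\sum_jq_j^2\leq r\theta\max_jq_j\to0$.

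(iii)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(i). Now let $q_j=\PP[t_0<\beta_{jr}\leq t_1]$. Convergence of the generating function at $0$ and at $1/2$ gives
$$
\prod_j(1-q_j)\to e^{-1},\qquad 1+\frac14\sum_jq_j^2\leq\prod_j\frac{(1-q_j/2)^2}{1-q_j}\to1.
$$
Hence
\begin{equation}\label{means}
\max_jq_j\to0\qquad\text{and}\qquad\Lambda_r(t_1)-\Lambda_r(t_0)=\sum_jq_j\to1.
\end{equation}
Suppose that $\Phi_r(c/p_j)\leq M$ for infinitely many $j$, and take $t_0=c/p_j$ along these $j$. Monotonicity of $L_r$ gives $\Lambda_r(ut_0)-\Lambda_r(t_0)\leq M(u^r-1)$ for $u\geq1$. So there is $u>1$ with $t_1\geq ut_0$ eventually. Then $q_j\geq\PP[c<\Gamma_r\leq cu]>0$, contrary to \eqref{means}.
\end{proof}

\section{Linear scaling and growth}

\subsection{A criterion}
We show that the sufficient condition \eqref{wish} of~\cite{DGM} is necessary, even if the scaling function may be chosen freely.

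\begin{theorem}\label{T2}
For $r\geq1$ the following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{wish} holds.
\item[(ii)] For some positive function $f$, the process $(B_r((t_0,t_0+f(t_0)\theta]),\ \theta\geq0)$ converges in distribution to a unit Poisson process as $t_0\to\infty$.
\end{enumerate}
In this case $\Phi_r(t)\to\infty$, and one may take $f=1/\lambda_r$.
\end{theorem}

\begin{proof}
Assume (i). Then
$$
\big(t^r/\Phi_r(t)\big)'=(r+1)t^{r-1}\Phi_{r+1}(t)/\Phi_r^2(t)=o(t^{r-1}),
$$
and integration gives $\Phi_r(t)\to\infty$. Now (ii) with $f=1/\lambda_r$ is Theorem~1 of~\cite{DGM}. It also follows from our Theorem~\ref{T1}. Indeed, $h=\theta/\lambda_r(t_0)$ is $o(t_0)$, and by convexity
$$
1\geq\frac{L_r(t_0+h)}{L_r(t_0)}\geq1-\theta\,\frac{(r+1)\Phi_{r+1}(t_0)}{r\Phi_r^2(t_0)}\to1.
$$
Therefore $\Lambda_r(t_0+h)-\Lambda_r(t_0)\to\theta$, and $\E|B_r((t_0,t_0+h])-\widehat B_r(\theta)|\to0$.

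Assume (ii). As in \eqref{means}, $\Lambda_r(t+f(t)\theta)-\Lambda_r(t)\to\theta$ for every $\theta>0$. For $\sigma=\Lambda_r^{-1}$ this gives $\sigma(y+\theta)-\sigma(y)\sim\theta f(\sigma(y))$ as $y\to\infty$. Thus $g(y):=\sigma(y+1)-\sigma(y)$ satisfies $g(y+1)\sim g(y)$. For every fixed $m$ we have $\sigma(y)\geq g(y-1)+\dots+g(y-m)\sim mg(y)$, so $g(y)=o(\sigma(y))$.

Put $t=\sigma(y)$ and $u_i=\sigma(y+i)$. For fixed $i\in\mathbb Z$ we have $u_i\sim t$ and $u_{i+1}-u_i\sim g(y)$. The integral of $\lambda_r$ over $[u_i,u_{i+1}]$ is $1$, so the average of $L_r$ over this interval is asymptotic to $(r-1)!/(t^{r-1}g(y))$. The value $L_r(u_i)$ lies between two such averages. Hence $L_r(u_{-1})\sim L_r(t)$ and $\lambda_r(t)g(y)\to1$. By convexity,
$$
L_{r+1}(t)=-L_r'(t)\leq\frac{L_r(u_{-1})-L_r(t)}{t-u_{-1}}=o\big(L_r(t)\lambda_r(t)\big),
$$
which is \eqref{wish}.
\end{proof}

\subsection{A counterexample}\label{example}
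Widely separated blocks of equal frequencies were used in~\cite{GBarbour} to make $\Phi_r$ oscillate. We combine such blocks with a slowly varying background. Fix an integer $A\geq0$ and put $N_i=2^{3^i}$. For each $k\geq1$ take $Ak$ boxes of weight $e^{-k}$, and for each $i\geq1$ take a block of $N_i$ boxes of weight $N_i^{-2}$. The total weight is finite. Normalising it only changes the unit of time, which affects none of our claims, so we compute with the weights themselves.

\begin{prop}\label{P1}
If $A\geq1$, then for every $r\geq1$
$$
\liminf_{t\to\infty}\frac{\Phi_r(t)}{\log t}\geq A\varphi_r(1/e),\qquad\limsup_{t\to\infty}\frac{\Phi_{r+1}(t)}{\Phi_r^2(t)}>0.
$$
If $A=0$, then for every $r\geq1$ condition {\rm(i)} of Theorem~{\rm\ref{T1}} holds, although $\liminf_{t\to\infty}\Phi_r(t)=0$.
\end{prop}

\begin{proof}
The background contributes $A\sum_kk\varphi_r(te^{-k})$ to $\Phi_r(t)$. The term $k=\lceil\log t\rceil$ gives the first inequality. The whole contribution is $O(A\log t)$, because $\sum_k(1+|k-\log t|)\varphi_r(te^{-k})$ is bounded in $t$.

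Let $t=xN_i^2$ with $1\leq x\leq N_i^{1/2}$. As $\varphi_r(y)\leq y$, the blocks after the $i$th contribute at most $2t/N_i^3\to0$. As $\varphi_r(y)\leq(r+1)/y$, those before it contribute at most $2(r+1)N_i/t\to0$. Thus, uniformly in such $x$,
\begin{equation}\label{block}
\Phi_r(xN_i^2)=N_i\varphi_r(x)+O(A\log N_i)+o(1).
\end{equation}
For large $i$ choose $x_i>r$ with $N_i\varphi_r(x_i)=\log N_i$. Then $x_i\sim\log N_i$. At $t=x_iN_i^2$ we get $\Phi_r(t)=O(\log N_i)$, while
$$
\Phi_{r+1}(t)\geq N_i\varphi_{r+1}(x_i)=\frac{x_i\log N_i}{r+1}.
$$
This proves the second inequality.

If $A=0$, then $\Phi_r(cN_i^2)\geq N_i\varphi_r(c)\to\infty$, while $\Phi_r(N_i^{5/2})\to0$ by \eqref{block}.
\end{proof}

For $A\geq1$, therefore, no type has a unit Poisson limit under any linear scaling, yet all types converge jointly on their natural time scales.

\section{Long windows: the use of time reversal}

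For $0<t_0<t_1$ and $W=(t_0,t_1]$ define the distances between point processes
\begin{align*}
d_r(t_0,t_1)&:=\dtv\big(B_r|_W,\ \Pi_r|_W\big),\\
D_r(t_0,t_1)&:=\dtv\big((B_s|_W)_{s\leq r},\ (\Pi_s|_W)_{s\leq r}\big).
\end{align*}
They are controlled by how much the records after time $t$ reveal about the counts $K_s(t)$.

\begin{lemma}\label{entropy}
Let $S$ be a finite set of types, and let $\mathcal N_t$ be the sigma-algebra generated by the restrictions of $B_s$, $s\in S$, to $(t,t_1]$. Then
$$
2\,\dtv^2\big((B_s|_W)_{s\in S},(\Pi_s|_W)_{s\in S}\big)\leq\sum_{s\in S}s\int_{t_0}^{t_1}\frac{\Var\big[\E[K_s(t)\,|\,\mathcal N_t]\big]}{\Phi_s(t)}\,\frac{{\rm d}t}t.
$$
\end{lemma}

\begin{proof}
We use two standard facts on counting processes $(N_s)_{s\in S}$ on a bounded interval, with finite means and no common jumps; see~\cite{Jacod} and Chapter~14 in~\cite{Daley}. First, their intensities $\eta_s$ in their own filtration are the conditional expectations of their intensities in any larger filtration. Second, their law has log-density
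$$
\sum_s\Big(\int\log(\eta_s/\lambda_s)\dd N_s-\int(\eta_s-\lambda_s)\dd t\Big)
$$
with respect to independent Poisson processes with positive continuous intensities $\lambda_s$. Here the $\eta_s$ are taken predictable.

Run time backwards from $t_1$. By the order statistic property, the $P_j$ become independent death processes in which each ball disappears at rate $1/t$. An $s$-record is a transition from $s$ to $s-1$. So the reversed $B_s$ has intensity $sK_s(t)/t$ in the filtration of the death processes. In the filtration $(\mathcal N_t)$ its intensity is $\eta_s(t)=(s/t)\E[K_s(t)\,|\,\mathcal N_t]$ for almost every $t$. This variable has mean $\lambda_s(t)$ and second moment bounded on $W$. Taking the expectation of the log-density and using $\log x\leq x-1$, we find that the relative entropy is
$$
\sum_{s\in S}\int_{t_0}^{t_1}\E\Big[\eta_s(t)\log\frac{\eta_s(t)}{\lambda_s(t)}\Big]\dd t\leq\sum_{s\in S}\int_{t_0}^{t_1}\frac{\Var[\eta_s(t)]}{\lambda_s(t)}\dd t.
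$$
Pinsker's inequality completes the proof.
\end{proof}

\begin{theorem}\label{T3}
For every $(p_j)$, every $r\geq1$ and all $0<t_0<t_1$, with $\delta=\log(t_1/t_0)$,
$$
d_r(t_0,t_1)\leq\sqrt r\,\delta\qquad\text{and}\qquad D_r(t_0,t_1)\leq r\sqrt\delta.
$$
More precisely,
\begin{equation}\label{refined}
D_r^2(t_0,t_1)\leq\frac12\sum_{s=1}^rs\int_{t_0}^{t_1}\Big(1-\frac{L_s(t_1)}{L_s(t)}\Big)\frac{{\rm d}t}t.
\end{equation}
\end{theorem}

\begin{proof}
Enlarging $\mathcal N_t$ can only increase the variances in Lemma~\ref{entropy}. We enlarge it by revealing information on each box separately, so that the conditional expectation of $K_s(t)$ is a sum of independent terms.

For $S=\{1,\dots,r\}$, reveal the arrivals to each box $j$ in $(t,t_1]$ and, if there are any, reveal $P_j(t)$ too. The conditional probability of $\{P_j(t)=s\}$ is the indicator of this event if there are such arrivals, and is $\varphi_s(tp_j)$ otherwise. By independence of increments, its variance is at most $(1-e^{-(t_1-t)p_j})\varphi_s(tp_j)$. The sum of these bounds is $\Phi_s(t)(1-L_s(t_1)/L_s(t))$. This proves \eqref{refined}, whose right side is at most $r(r+1)\delta/4\leq r^2\delta$.

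For $S=\{r\}$, put $a=\sqrt{r/(2\pi)}$. We may assume $a\delta\leq1/2$, since otherwise $\sqrt r\,\delta>1$. Reveal only the variables $\beta_{jr}\ind\{t<\beta_{jr}\leq t_1\}$. By \eqref{basic}, $\varphi_r\leq a/r$ and
$$
o_j:=\PP[t<\beta_{jr}\leq t_1]\leq a\log(t_1/t)\leq1/2.
$$
The conditional probability of $\{P_j(t)=r\}$ is $0$ if $t<\beta_{jr}\leq t_1$, and is $\varphi_r(tp_j)/(1-o_j)$ otherwise. The variances add up to
$$
\sum_j\varphi_r^2(tp_j)\frac{o_j}{1-o_j}\leq\frac{2a^2}r\,\Phi_r(t)\log(t_1/t).
$$
Lemma~\ref{entropy} now gives $2d_r^2(t_0,t_1)\leq a^2\delta^2$.
\end{proof}

For instance, if $\Phi_r\geq M$ on $[t_0,\infty)$, then $\widehat B_r$ on $[0,\theta]$ is within $\theta/(\sqrt rM)$ of a unit Poisson process. For a single type, where each box contributes at most one point, a bound of the same order can also be extracted from the general estimates of Roos~\cite{Roos}. That setting does not cover several types.

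\section{Optimality of the bounds}\label{optimal}

Fix $\delta>0$, put $\gamma=e^\delta$, and let
$$
\overline d_r(\delta):=\limsup_{t\to\infty}d_r(t,\gamma t),\qquad\overline D_r(\delta):=\limsup_{t\to\infty}D_r(t,\gamma t).
$$
Both are nondecreasing in $\delta$. We detect departures from the Poisson law through covariances. Define
$$
q(x):=\PP[x<\Gamma_r\leq\gamma x],\qquad Q(t):=\sum_{s=1}^{r-1}\frac{s\,tL_{s+1}(\gamma t)}{L_s(t)}.
$$

\begin{lemma}\label{lower}
Suppose $\Phi_r(t)\to\infty$. Then, as $t\to\infty$,
\begin{equation}\label{low1}
d_r(t,\gamma t)\geq\frac1{100}\,\frac{\sum_jq^2(tp_j)}{\sum_jq(tp_j)}-o(1).
\end{equation}
If $r\delta\leq1/2$, then also
\begin{equation}\label{low2}
D_r(t,\gamma t)\geq\frac1{100}\min\Big\{1,\frac\delta9\sqrt{Q(t)}\Big\}-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Take $S\subset\{1,\dots,r\}$ and windows $V_s=(a_st,b_st]$, with fixed $1\leq a_s<b_s\leq\gamma$. By \eqref{basic}, $\mu_s:=\E[B_s(V_s)]\to\infty$. Let $X$ be the vector with components $(B_s(V_s)-\mu_s)/\sqrt{\mu_s}$, $s\in S$. Its covariance matrix $\Sigma$ has entries in $[-1,1]$. Let $X^*$ be the same vector built from the $\Pi_s$. We claim that
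\begin{equation}\label{gauss}
\dtv(X,X^*)\geq\tfrac1{100}\min\{1,\|\Sigma-I\|\}-o(1),
\end{equation}
where $\|\cdot\|$ is the Frobenius norm.

It suffices to check this along sequences on which $\Sigma$ has a limit $\Sigma_0$. The vector $X$ is a sum over the boxes of independent, uniformly small vectors. By Lindeberg's theorem it converges to $N(0,\Sigma_0)$, while $X^*$ converges to $N(0,I)$. By Theorem~1.1 in~\cite{DMR}, these two normal laws are at distance at least $\frac1{100}\min\{1,\|\Sigma_0-I\|\}$; if $\Sigma_0$ is singular the distance is $1$. Total variation is lower semicontinuous under weak convergence, so \eqref{gauss} follows.

The choice $S=\{r\}$, $V_r=(t,\gamma t]$ gives \eqref{low1}.

For \eqref{low2}, let $S=\{1,\dots,r\}$. Assign $V'=(t,\sqrt\gamma t]$ to the types of one parity and $V''=(\sqrt\gamma t,\gamma t]$ to the others. Consider $s<r$ with $V_s=V'$. At $(u,v)\in V'\times V''$ the joint density of $(\beta_{js},\beta_{j,s+1})$ is $p_j^{s+1}u^{s-1}e^{-vp_j}/(s-1)!$. The product of the marginal densities equals this times $(v/u)^s\varphi_s(up_j)$, a factor at most $e^{-1/2}$. Summing over $j$,
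\begin{align*}
\Cov[B_s(V'),B_{s+1}(V'')]&\geq(1-e^{-1/2})\int_{V''}\int_{V'}\frac{su^{s-1}}{v^s}\lambda_{s+1}(v)\dd u\dd v\\
&\geq(1-e^{-1/2})\frac{\gamma^{s/2}-1}{\gamma^s}\,\mu_{s+1}\geq\frac{s\delta}9\,\mu_{s+1}.
\end{align*}
Monotonicity of $L_s$ and $L_{s+1}$ gives $\mu_{s+1}/\mu_s\geq tL_{s+1}(\gamma t)/(sL_s(t))$. Hence $\Sigma_{s,s+1}^2$ is at least $\delta^2/81$ times the $s$th term of $Q(t)$. Each such entry occurs twice in $\Sigma$. So for one of the two parities $\|\Sigma-I\|^2\geq\delta^2Q(t)/81$.
\end{proof}

\begin{theorem}\label{T4}
There is an absolute constant $c>0$ such that the following hold for all $\delta>0$.
\begin{enumerate}
\item[(i)] If $r\geq2$ and $\Phi_r(t)\to\infty$, then
$$
\overline d_r(\delta)\geq c\min\{1,\sqrt r\,\delta\},\qquad\overline D_r(\delta)\geq c\min\{1,r^{3/2}\delta\}.
$$
\item[(ii)] For the frequencies of Section~{\rm\ref{example}} with $A\geq1$, and all $r\geq2$,
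$$
\overline D_r(\delta)\geq c\min\{1,r\sqrt\delta\}.
$$
\item[(iii)] If $\Phi_1,\dots,\Phi_r$ vary regularly with index $\alpha\in[0,1]$, then $\overline D_r(\delta)\leq r^{3/2}\delta$.
\item[(iv)] If $\Phi_1(t)\to\infty$, then $\overline d_1(\delta)=0$ if and only if $\Phi_1$ varies regularly with index $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Below $c_1,c_2,\dots$ are positive absolute constants. For $y>0$ put $w(x)=\min\{1,y/x\}$ and $\langle u\rangle_y=\int_0^\infty u(x)w(x)\dd x/x$. The function $w$ is nonincreasing, and $xw(x)$ is nondecreasing.

\smallskip\noindent
(i), {\it one type.} By monotonicity in $\delta$ we may assume $\sqrt r\,\delta\leq1$. Since $w(x)\leq w(r)(1+r/x)$ and $\E[1/\Gamma_r]=1/(r-1)$,
$$
\langle q\rangle_y=\E\int_{\Gamma_r/\gamma}^{\Gamma_r}w(x)\frac{{\rm d}x}x\leq\delta\,\E[w(\Gamma_r/\gamma)]\leq7\delta\,w(r).
$$
For $r\leq x\leq re^{1/\sqrt r}$ we have $w(x)\geq w(r)/e$ and, by Stirling's formula,
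$$
q(x)\geq\delta\,r\varphi_r(re^{2/\sqrt r})\geq c_1\sqrt r\,\delta.
$$
This range has logarithmic length $1/\sqrt r$. So $\langle q^2\rangle_y\geq c_2\sqrt r\,\delta\,\langle q\rangle_y$ for every $y$. Lemma~\ref{average} in the Appendix and \eqref{low1} give the bound on $\overline d_r$.

\smallskip\noindent
(i), {\it several types.} As $D_2\geq d_2$, we may assume $r\geq3$. By monotonicity we may also assume $r\delta\leq1/2$. Let $k=\lceil r/2\rceil$, so that $2\leq k<r$. Note that $\langle\varphi_s\rangle_y=\E[w(\Gamma_s)]/s$. We have $w(\Gamma_{2r})\leq w(\Gamma_{k+1})$ and $w(\Gamma_k)\leq w(\Gamma_{k+1})\Gamma_{k+1}/\Gamma_k$. The last ratio is independent of $\Gamma_{k+1}$ and has mean $k/(k-1)$. Hence $\langle\varphi_k+\varphi_{2r}\rangle_y\leq4\langle\varphi_{k+1}\rangle_y$. By Lemma~\ref{average} there are arbitrarily large $t$ with
$$
\Phi_k(t)+\Phi_{2r}(t)\leq5\Phi_{k+1}(t).
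$$

Fix such $t$. The numbers $\rho_s:=tL_{s+1}(t)/L_s(t)=(s+1)\Phi_{s+1}(t)/\Phi_s(t)$ are nondecreasing in $s$, by the Cauchy--Schwarz inequality. We have $\rho_k\geq r/10$, and
$$
5\geq\frac{\Phi_{2r}(t)}{\Phi_{k+1}(t)}=\prod_{s=k+1}^{2r-1}\frac{\rho_s}{s+1}\geq10^{-r}\Big(\frac{\rho_r}{2r}\Big)^r,
$$
so $\rho_r\leq40r$. For $s<r$, Jensen's inequality and $\gamma-1\leq2\delta$ give
$$
L_{s+1}(\gamma t)/L_{s+1}(t)\geq e^{-(\gamma-1)\rho_{s+1}}\geq e^{-40}.
$$
Thus $Q(t)\geq e^{-40}\sum_{s=k}^{r-1}s\rho_s\geq c_3r^3$, and \eqref{low2} applies.

\smallskip\noindent
(ii) Again we may assume $r\delta\leq1/2$. Take $t=xN_i^2$ with $x=1/\delta$. By \eqref{block}, as $i\to\infty$,
$$
Q(t)\to\binom r2xe^{-(\gamma-1)x}\geq\binom r2\frac{e^{-2}}\delta.
$$
Now use \eqref{low2}.

\smallskip\noindent
(iii) The function $L_s$ varies regularly with index $\alpha-s$. By \eqref{refined} and dominated convergence,
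\begin{equation}\label{RV}
\overline D_r^{\,2}(\delta)\leq\frac12\sum_{s=1}^rs\int_0^\delta(1-e^{-(s-\alpha)v})\dd v\leq\frac{r^3\delta^2}4.
\end{equation}

\smallskip\noindent
(iv) For $r=\alpha=1$ the integral in \eqref{RV} vanishes, which proves sufficiency. Conversely, let $\overline d_1(\delta)=0$. For $r=1$ we have $(\gamma-1)xe^{-\gamma x}\leq q(x)\leq(\gamma-1)xe^{-x}$. So \eqref{low1} gives $tL_2(bt)=o(L_1(t))$ with $b=2\gamma$, and hence $L_1(bt)-L_1(b^2t)=o(L_1(t))$. In terms of $a_n=L_1(b^{n+1})/L_1(b^n)\in(0,1)$ this says that $a_n(1-a_{n+1})\to0$.

Since $tL_1(t)\to\infty$, the sequence $a_n$ does not tend to $0$. Thus $a_n\geq\varepsilon$ infinitely often, for some $\varepsilon\in(0,1/2)$. For large $n$, the inequality $a_n\geq\varepsilon$ implies $a_{n+1}\geq1/2$. So $a_n\geq\varepsilon$ for all large $n$, and then $a_n\to1$. Being monotone, $L_1(t)=\Phi_1(t)/t$ is slowly varying.
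\end{proof}

Thus, for $r\geq2$ and $\Phi_r(t)\to\infty$, the order of $\overline d_r(\delta)$ is $\min\{1,\sqrt r\,\delta\}$ whatever the frequencies. The order of $\overline D_r(\delta)$ lies between $\min\{1,r^{3/2}\delta\}$ and $\min\{1,r\sqrt\delta\}$, and both extremes occur.

\section{The discrete-time model: de-Poissonisation}\label{depoisson}

Now let ball $n$ fall at time $n$ into box $\xi_n$, where the $\xi_n$ are independent with law $(p_j)$. Let $\mathcal P_j(n)$ be the content of box $j$ at time $n$, and let $\mathcal K_{n,r}$ be the number of boxes then holding $r$ balls. Ball $n$ is a record of type $T_n:=\mathcal P_{\xi_n}(n)$. Put $\mathcal B_r(W):=|\{n\in W\cap\mathbb N:T_n=r\}|$. The following lemma applies to several times at once a coupling used in~\cite{GBarbour,DGM}.

\begin{lemma}\label{transfer}
Fix $r$ and $m$. As $t_0\to\infty$, uniformly in $t_0\leq t_1\leq\dots\leq t_m$,
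$$
\dtv\Big(\big(\mathcal B_s((t_0,t_i])\big)_{s\leq r,\,i\leq m},\ \big(B_s((t_0,t_i])\big)_{s\leq r,\,i\leq m}\Big)\to0.
$$
\end{lemma}

\begin{proof}
Since $\lambda_s(t)\to0$, we may round all the $t_i$ down to integers. Fix $J$ and let $\varepsilon=\sum_{j>J}p_j$. In both schemes, with probability tending to one, the first $J$ boxes give no records of types $s\leq r$ after $t_0$. Count the balls falling into the remaining boxes during each of $(0,t_0],(t_0,t_1],\dots,(t_{m-1},t_m]$. These counts are independent, binomial in one scheme and Poisson in the other. By Theorem~2.M in~\cite{Barbour},
\begin{equation}\label{binpois}
\dtv({\rm Bin}(n,\varepsilon),{\rm Poiss}(n\varepsilon))\leq\varepsilon.
\end{equation}
Given the counts, the allocation has the same law in both schemes. So the distance is at most $(m+1)\varepsilon+o(1)$. Let $J\to\infty$.
\end{proof}

The two schemes therefore have the same finite-dimensional limits under every deterministic time change, which proves the next result.

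\begin{theorem}\label{T5}
Theorems~{\rm\ref{T1}} and~{\rm\ref{T2}} hold with $\mathcal B_s$ in place of $B_s$, the convergence in Theorem~{\rm\ref{T1}(iii)} being understood as convergence in distribution.
\end{theorem}

\section{The discrete-time model: near independence}\label{discrete}

In discrete time the analogue of a Poisson process is an independent sequence. Among exchangeable partitions, exact independence of the record indicators characterises the Ewens model~\cite{Nacu}. We show that near independence on windows of length $o(n)$ holds for every $(p_j)$.

For integers $1\leq n_0<n_1$, let $\widetilde d_r(n_0,n_1)$ be the total variation distance between the law of $(\ind\{T_n=r\})_{n_0<n\leq n_1}$ and the product of its marginals. Define $\widetilde D_r(n_0,n_1)$ in the same way for $(\min\{T_n,r+1\})_{n_0<n\leq n_1}$.

The boxes are no longer independent, so the variances need a new argument. We expose the balls one at a time and reveal as little as possible about each, in the spirit of the revealment method of~\cite{SS}.

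\begin{lemma}\label{variance}
For $k,r\geq1$ we have $\Var[\mathcal K_{k,r}]\leq2\,\E[\mathcal K_{k,r}]$. If $\mathcal N$ is generated by the indicators $\ind\{T_n=r\}$, $k<n\leq k+m$, then
$$
\Var\big[\E[\mathcal K_{k,r}\,|\,\mathcal N]\big]\leq\frac{6rm}k\,\E[\mathcal K_{k,r}].
$$
\end{lemma}

\begin{proof}
A variable which takes values $z_a$ with probabilities $\pi_a$ has variance
\begin{equation}\label{cells}
\frac12\sum_{a\neq a'}\pi_a\pi_{a'}(z_a-z_{a'})^2\leq2\sum_a\pi_a(1-\pi_a)z_a^2.
\end{equation}
For $0\leq i\leq k$ let $\mathcal F_i=\sigma(\xi_1,\dots,\xi_i;\,\xi_{k+1},\dots,\xi_{k+m})$. Put $b_j=\PP[\mathcal P_j(k)=r]$. The martingale $M_j(i)=\PP[\mathcal P_j(k)=r\,|\,\mathcal F_i]$ has increments $z_{ij}(\ind\{\xi_i=j\}-p_j)$, where
$$
z_{ij}=\PP[\mathcal P_j(k-1)=r-1\,|\,\mathcal F_{i-1}]-\PP[\mathcal P_j(k-1)=r\,|\,\mathcal F_{i-1}].
$$
The variable $z_{ij}$ is a function of $\mathcal P_j(i-1)$ and vanishes if $\mathcal P_j(i-1)>r$. It is itself a martingale in $i$, so $\E[z_{ij}^2]$ is nondecreasing in $i$. Also
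\begin{equation}\label{energy}
p_j(1-p_j)\sum_{i=1}^k\E[z_{ij}^2]=\Var[M_j(k)]\leq b_j.
\end{equation}
The centred $\mathcal K_{k,r}$ is the sum of the martingale differences $\Delta_i=z_{i,\xi_i}-\sum_jp_jz_{ij}$. So \eqref{cells} and \eqref{energy} prove the first assertion.

For the second, define
$$
A_i=\big\{j\in\{\xi_{k+1},\dots,\xi_{k+m}\}:\ \mathcal P_j(i-1)<r\big\},\qquad Y_i=\xi_i\ind\{\xi_i\in A_i\},
$$
and $\mathcal H_i=\sigma(Y_1,\dots,Y_i;\,\xi_{k+1},\dots,\xi_{k+m})\subset\mathcal F_i$. By induction, $\mathcal H_i$ determines $\min\{\mathcal P_j(i),r\}$ for every $j\in A_1$. Hence $A_i$ is $\mathcal H_{i-1}$-measurable and $\mathcal N\subset\mathcal H_k$. Moreover, $\mathcal H_k\subset\mathcal H_i\vee\sigma(\xi_{i+1},\dots,\xi_k)$, and the added variables are independent of $\mathcal F_i$. Thus $\E[\Delta_i\,|\,\mathcal H_k]=\E[\Delta_i\,|\,\mathcal H_i]$. These are martingale differences for $(\mathcal H_i)$, so
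$$
\Var\big[\E[\mathcal K_{k,r}\,|\,\mathcal N]\big]\leq\sum_i\E\big[\E[\Delta_i\,|\,\mathcal H_i]^2\big]\leq\sum_i\E\big[\E[\Delta_i\,|\,\mathcal F_{i-1},Y_i]^2\big].
$$
Given $\mathcal F_{i-1}$, apply \eqref{cells} to the partition of the boxes into the points of $A_i$ and the complement of $A_i$, using Jensen's inequality on the complement. The last sum is then at most $2(R_1+R_2)$, where
$$
R_1=\sum_{i,j}p_j(1-p_j)\E[z_{ij}^2;\,j\in A_i],\qquad R_2=\sum_{i,j}p_j\sum_{l\neq j}p_l\,\E[z_{ij}^2;\,l\in A_i].
$$

The event $\{j\in A_1\}$ has probability at most $mp_j$ and is independent of the first $k$ balls. Let $\tau_j$ be the time when box $j$ gets its $r$th ball. Then $R_1\leq\sum_jmp_j\Var[M_j(\tau_j\wedge k)]$. Since $M_j(\tau_j\wedge k)=(1-p_j)^{k-\tau_j}\ind\{\tau_j\leq k\}$,
$$
\E[M_j^2(\tau_j\wedge k)]=p_j^r(1-p_j)^{k-r}\sum_{n=r}^k\binom{n-1}{r-1}(1-p_j)^{k-n}\leq\frac{rb_j}{kp_j}.
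$$
Therefore $R_1\leq(rm/k)\sum_jb_j$.

Given any value $\mathcal P_j(i-1)\leq r$, the count $\mathcal P_l(i-1)$, $l\neq j$, stochastically dominates ${\rm Bin}((i-1-r)_+,p_l)$. Hence $R_2\leq\sum_{i,j}p_j\alpha_{ij}\E[z_{ij}^2]$, where
$$
\alpha_{ij}=m\sum_{l\neq j}p_l^2\,\PP[\tau_l>(i-1-r)_+].
$$
These numbers are nonincreasing in $i$, and
$$
\sum_i\alpha_{ij}\leq m\sum_{l\neq j}p_l^2(r+r/p_l)\leq2rm(1-p_j).
$$
Chebyshev's inequality for oppositely ordered sequences and \eqref{energy} now give $R_2\leq(2rm/k)\sum_jb_j$. It remains to note that $\sum_jb_j=\E[\mathcal K_{k,r}]$.
\end{proof}

\begin{theorem}\label{T6}
For every $(p_j)$, every $r\geq1$ and all $1\leq n_0<n_1$,
$$
\widetilde D_r(n_0,n_1)\leq2r\sqrt{\log(n_1/n_0)}.
$$
If $\PP[T_n=r]\leq1/2$ for $n_0<n\leq n_1$, as is the case for all large $n_0$, then
$$
\widetilde d_r(n_0,n_1)\leq2r\,\frac{n_1-n_0}{n_0}.
$$
The lower bounds {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{T4}} hold also for the upper limits of $\widetilde d_r(\lfloor t\rfloor,\lfloor e^\delta t\rfloor)$ and $\widetilde D_r(\lfloor t\rfloor,\lfloor e^\delta t\rfloor)$.
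\end{theorem}

\begin{proof}
Let $(X_k)_{n_0<k\leq n_1}$ be either of the two sequences. By the chain rule and $\log x\leq x-1$, its relative entropy $H$ with respect to the product of its marginals satisfies
\begin{equation}\label{chain}
H\leq\sum_{k=n_0+1}^{n_1}\sum_x\frac{\Var\big[\PP[X_k=x\,|\,X_{k+1},\dots,X_{n_1}]\big]}{\PP[X_k=x]},
\end{equation}
where $x$ runs over values of positive probability. The sigma-algebra $\mathcal G_k=\sigma(\mathcal P_j(n):j\geq1,\,n\geq k)$ determines $T_n$ for $n>k$. By exchangeability, $\PP[T_k=s\,|\,\mathcal G_k]=s\mathcal K_{k,s}/k$.

Let $X_k=\min\{T_k,r+1\}$. By Lemma~\ref{variance}, the term $x=s\leq r$ in \eqref{chain} is at most $2s/k$. Further, $\PP[T_k>r\,|\,\mathcal G_k]=Z/k$, where $Z$ counts the balls lying at time $k$ in boxes with more than $r$ balls. Deleting a ball changes $Z$ by at most $r+1$, and only if that ball is counted. So $\Var[Z]\leq(r+1)^2\E[Z]$ by the Efron--Stein inequality (Theorem~3.1 in~\cite{BLM}). The term $x=r+1$ is therefore at most $(r+1)^2/k$. Altogether $H\leq6r^2\log(n_1/n_0)$.

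Let $X_k=\ind\{T_k=r\}$. By the second bound of Lemma~\ref{variance} and $\PP[T_k=r]\leq1/2$, the inner sum in \eqref{chain} is at most $12r^2(n_1-k)/k^2$. So $H\leq6r^2(n_1-n_0)^2/n_0^2$. Pinsker's inequality gives both upper bounds. The extra hypothesis holds for large $n_0$ because, for each $s$,
\begin{equation}\label{small}
\PP[T_n=s]=\sum_jp_j\,\PP[\mathcal P_j(n-1)=s-1]\to0.
\end{equation}

For the lower bounds it suffices to prove \eqref{gauss}, with the same $\mu_s$ and $\Sigma$, when $X$ is built from the $\mathcal B_s$ and $X^*$ from the independent sequence. By Lemma~\ref{transfer}, the limits of $X$ are unchanged. Applying \eqref{binpois} to each box gives $|\E[\mathcal B_s((0,n])]-\Lambda_s(n)|\leq1$, so $\E[\mathcal B_s(V_s)]=\mu_s+O(1)$. Together with \eqref{small}, this shows that the mean of $X^*$ tends to $0$ and its covariance matrix tends to $I$. By Lindeberg's theorem $X^*$ still converges to $N(0,I)$. The rest of the proofs of Lemma~\ref{lower} and Theorem~\ref{T4}(i),(ii) is unchanged.
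\end{proof}

For $r\geq2$ the joint bound is thus of optimal order in both parameters. The bound for one type is of optimal order in the length of the window. We have not determined whether its factor $r$ can be lowered to $\sqrt r$ for large $n_0$, as in continuous time.

\section*{Appendix}

\begin{lemma}\label{average}
Let $u,v$ be positive, bounded and continuous on $(0,\infty)$, and $O(x^2)$ as $x\to0$. Write $\langle u\rangle_y=\int_0^\infty u(x)\min\{1,y/x\}\dd x/x$. If $\kappa>0$ and $\langle u\rangle_y\geq\kappa\langle v\rangle_y$ for all $y>0$, then
$$
\limsup_{t\to\infty}\frac{\sum_ju(tp_j)}{\sum_jv(tp_j)}\geq\kappa.
$$
\end{lemma}

\begin{proof}
Call the two sums $U(t)$ and $V(t)$. A change of variable gives
$$
\langle U\rangle_y=\sum_j\langle u\rangle_{yp_j}\leq y\int_0^\infty u(x)x^{-2}\dd x<\infty,
$$
and similarly for $V$. Hence $\langle U\rangle_y\geq\kappa\langle V\rangle_y$. As there are infinitely many boxes, $\langle V\rangle_y\to\infty$ as $y\to\infty$, by monotone convergence. Suppose that $U(t)\leq\kappa'V(t)$ for all $t\geq t_*$, with $0<\kappa'<\kappa$. Then
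$$
\kappa\langle V\rangle_y\leq\langle U\rangle_y\leq\langle U\rangle_{t_*}+\kappa'\langle V\rangle_y
$$
for all $y$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GBarbour} A.~D.~Barbour and A.~V.~Gnedin (2009). Small counts in the infinite occupancy scheme, {\it Electron. J. Probab.} {\bf 14}, 365--384.

\bibitem{Barbour} A.~D.~Barbour, L.~Holst and S.~Janson (1992). {\it Poisson approximation}, Clarendon Press, Oxford.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart (2013). {\it Concentration inequalities}, Oxford University Press.

\bibitem{Brown} T.~C.~Brown (1983). Some Poisson approximations using compensators, {\it Ann. Probab.} {\bf 11}, 726--744.

\bibitem{Daley} D.~J.~Daley and D.~Vere-Jones (2008). {\it An introduction to the theory of point processes}, Volume II, Springer.

\bibitem{DGM} Z.~Derbazi, A.~Gnedin and A.~Marynych (2023). Records in the infinite occupancy scheme, arXiv:2308.01739.

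\bibitem{DMR} L.~Devroye, A.~Mehrabian and T.~Reddad (2018). The total variation distance between high-dimensional Gaussians with the same mean, arXiv:1810.08693.

\bibitem{GW} J.~Garza and Y.~Wang (2026). Second-order fluctuations for a phase transition in random partitions, arXiv:2607.01946.

\bibitem{GHP} A.~Gnedin, B.~Hansen and J.~Pitman (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws, {\it Probab. Surv.} {\bf 4}, 146--171.

\bibitem{GJM} A.~Gnedin, S.~Janson and Y.~Malinovsky (2026). Maximal counts in the stopped occupancy problem, {\it Electron. J. Probab.} {\bf 31}, 1--38.

\bibitem{Grigelionis} B.~Grigelionis (1963). On the convergence of sums of random step processes to a Poisson process, {\it Theory Probab. Appl.} {\bf 8}, 177--182.

\bibitem{Hwang} H.-K.~Hwang and S.~Janson (2008). Local limit theorems for finite and infinite urn models, {\it Ann. Probab.} {\bf 36}, 992--1022.

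\bibitem{Ilienko} A.~Ilienko (2019). Convergence of point processes associated with coupon collector's and Dixie cup problems, {\it Electron. Commun. Probab.} {\bf 24}, Paper no.~51.

\bibitem{Ilienko2} A.~Ilienko (2020). Limit theorems in the extended coupon collector's problem, arXiv:2002.00650.

\bibitem{Jacod} J.~Jacod (1975). Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales, {\it Z. Wahrsch. Verw. Gebiete} {\bf 31}, 235--253.

\bibitem{Karlin} S.~Karlin (1967). Central limit theorems for certain infinite urn schemes, {\it J. Math. Mech.} {\bf 17}, 373--401.

\bibitem{KHJ} I.~Kontoyiannis, P.~Harremo\"es and O.~Johnson (2005). Entropy and the law of small numbers, {\it IEEE Trans. Inform. Theory} {\bf 51}, 466--472.

\bibitem{Nacu} S.~Nacu (2006). Increments of random partitions, {\it Combin. Probab. Comput.} {\bf 15}, 589--595.

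\bibitem{Roos} B.~Roos (2015). Refined total variation bounds in the multivariate and compound Poisson approximation, arXiv:1509.04167.

\bibitem{SS} O.~Schramm and J.~E.~Steif (2010). Quantitative noise sensitivity and exceptional times for percolation, {\it Ann. of Math.} {\bf 171}, 619--672.

\end{thebibliography}
\end{document}
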